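# Entry–exit law beyond the Kibble-Zurek mechanism in a damped Spin-Orbit-Coupled Bose-Einstein Condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the quench of a one-dimensional spin-orbit-coupled condensate from the plane-wave (PW) phase toward the stripe (ST) phase. Without damping, conservation laws give an explicit lower bound on the spin polarization. For weak Raman coupling it excludes the stripe ground state at every ramp speed, time and system size. With damping, we derive the freeze-out time and the defect density, including prefactors, from the nonlinear Gross-Pitaevskii equation for weak spin interaction and weak initial noise. The roton must first regain the amplitude that it lost before becoming unstable. As $\gamma\tau_q$ grows, this drives the Kibble-Zurek exponents $(1/2,1/4)$ to $(1,1/2)$ along an explicit crossover. The result replaces a recent empirical threshold by a derived criterion for Kibble-Zurek scaling.

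## I. Introduction

The Kibble-Zurek mechanism (KZM) relates the delay of ordering and the density of defects to the rate at which a system crosses an instability [1]. At first-order transitions it has been applied to the spinodal of the metastable phase, in spinor condensates [2] and recently in simulations of dipolar gases [3].

A Raman spin-orbit-coupled Bose-Einstein condensate (SOC-BEC) has a first-order transition between the PW and ST phases [4]. Ren, Liu and Zhang [5] simulated the PW–ST quench. Without damping, slow quenches stagnated in the PW phase. With damping $\gamma$, they fitted exponents near $0.9$ for the freeze-out time and $0.5$ for the defect density. The power law failed for $\gamma\tau_q/t_0\gtrsim0.02$, where $\tau_q$ is the quench time and $t_0$ their unit of time. Neither the exponents nor the threshold were derived.

Several ingredients of a theory are known. The PW phase has a roton that can become energetically unstable while remaining dynamically stable [6]. Momentum conservation inhibits mixing of the two momentum minima [7]. Gaussian theories of noise amplification give Kibble-Zurek laws with logarithmic corrections [8]. Slow passage through a bifurcation without continuing noise obeys an entry–exit rule, in which earlier decay must be repaid by later growth [9,10]. In an extended system, however, nonlinear resonances can reseed the unstable mode and invalidate the linear rule [11]. A condensate is exposed to this effect because its phonons decay arbitrarily slowly.

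In this work we prove the entry–exit law for the damped SOC-BEC, with the phonon nonlinearity under control. We obtain the defect density and a necessary and sufficient condition for the Kibble-Zurek estimate. We also prove a non-perturbative stagnation bound. To our knowledge these results are new. No simulations are used.

## II. Method and Model

### A. Kibble-Zurek mechanism

Let the largest growth rate $r(t)$ of a damped system cross zero linearly at a time $t_s$, with a quadratic dispersion around the fastest mode. The critical exponents are then $\nu=1/2$ and $z=2$. If the noise needs $\ell$ e-foldings to become visible, the Kibble-Zurek estimate of the freeze-out time $\hat t$ and the defect density $n_d$ is [8]

$$\int_{t_s}^{\hat t}r\,dt=\ell,\qquad \hat t-t_s\propto\tau_q^{1/2},\qquad n_d\propto\tau_q^{-1/4}.\tag{1}$$

This assumes that the seed still has its original size at $t_s$.

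### B. Spin-Orbit-Coupled Bose-Einstein Condensate

We use the model of Ref. [5], with Pitaevskii damping [12], on a ring of length $L$. In units with $\hbar$ and the atomic mass equal to one,

$$i\partial_t\Psi=(1-i\gamma)(H-\mu)\Psi,\qquad H=\tfrac12(p-k_0\sigma_z)^2+\tfrac{\Omega}{2}\sigma_x+g_0\Psi^\dagger\Psi+g_s(\Psi^\dagger\sigma_z\Psi)\sigma_z.\tag{2}$$

Here $\Psi=(\psi_1,\psi_2)^T$, $p=-i\partial_x$, and $g_{0},g_s=(g\pm g_{12})/2>0$. For density $n$ we define

$$\kappa=\frac{g_s}{g_0},\qquad \Delta=2g_sn,\qquad \Omega_*^2=8\kappa k_0^2(k_0^2+g_0n).\tag{3}$$

A plane wave $e^{ikx}\chi$, with $\chi=\sqrt n(\cos\theta,-\sin\theta)^T$, is stationary when

$$\Omega=W\sin2\theta,\qquad (W+\Delta)\cos2\theta=2kk_0,\tag{4}$$

where $W$ is the local spin splitting. The optimal wave number is $k=k_0\cos2\theta$, for which $\sin2\theta=\Omega/[2(k_0^2-g_sn)]$. During a quench the background keeps its initial $k$, and $\mu$ is the instantaneous chemical potential of this plane wave.

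The coupling $\Omega(t)$ is any Lipschitz, nonincreasing function going from $\Omega_i$ to $\Omega_f\ge0$. As in Ref. [5], noise enters only through the initial state. We take it isotropic in spin:

$$\Psi(x,0)=e^{ikx}\Big[\chi+\frac{\delta}{\sqrt L}\sum_{|q|\le q_c}\zeta_qe^{iqx}\Big].\tag{5}$$

The $\zeta_q\in\mathbb C^2$ are independent standard complex Gaussians, and $q_c>3k_0$ is a fixed cutoff.

The order parameter is the variance $\sigma_k^2$ of the momentum distribution. The freeze-out time $\hat t$ is the first time at which $\sigma_k$ reaches a threshold $\eta$, and we set $\ell=\ln(\eta/\delta)$.

The stripe envelope is $|\psi_-|$, where $\psi_-$ is the negative-momentum part of $\psi_2$. We count each local minimum of the envelope as a defect, without the additional spacing filter of Ref. [5]. Their number is $N_d=n_dL$.

## III. The state stagnation phenomenon

Let $N=nL$ be the atom number and $m=N^{-1}\int\Psi^\dagger\sigma_z\Psi\,dx$ the polarization. The stripe ground state has $m=0$. Put $\Pi=p-k_0\sigma_z$. The energy is

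$$E=\int\Big[\tfrac12|\Pi\Psi|^2+\tfrac\Omega2\Psi^\dagger\sigma_x\Psi+\tfrac{g_0}2(\Psi^\dagger\Psi)^2+\tfrac{g_s}2(\Psi^\dagger\sigma_z\Psi)^2\Big]dx.$$

**Theorem 1.** Let $\gamma=0$. Take any initial state with mean momentum $\bar p$ and energy $E(0)=N(e+g_0n/2)$. For every nonincreasing ramp and all $t\ge0$,

$$m(t)\ge\frac{\bar p-v_*}{k_0},\qquad \sigma_k(t)\le v_*+k_0\sqrt{2[1-m(t)]},\qquad v_*=\frac{\Omega_i}{2k_0}+\sqrt{2e+\frac{\Omega_i^2}{4k_0^2}}.\tag{6}$$

*Proof.* Let $v=\|\Pi\Psi\|_2/\sqrt N$ and $X=\int\Psi^\dagger\sigma_x\Psi\,dx$. The identity

$$2k_0\langle\psi_1,\psi_2\rangle=\langle\psi_1,(p+k_0)\psi_2\rangle-\langle(p-k_0)\psi_1,\psi_2\rangle$$

and the Cauchy-Schwarz inequality give $|X|\le Nv/k_0$.

The interaction energy is at least $Ng_0n/2$, and $\dot E=\dot\Omega X/2$. With $\bar v(t)=\max_{t'\le t}v(t')$, we obtain

$$\frac{v^2}{2}-\frac{\Omega v}{2k_0}\le e+\frac{(\Omega_i-\Omega)\bar v}{2k_0}.$$

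Hence $\bar v^2\le2e+\Omega_i\bar v/k_0$, so $\bar v\le v_*$.

Momentum conservation gives $\bar p=\langle\Pi\rangle+k_0m\le v_*+k_0m$. The bound on $\sigma_k$ follows from $p-k_0=\Pi+k_0(\sigma_z-1)$. ∎

The optimal plane wave has $2e=g_sn-\Omega_i^2/[4(k_0^2-g_sn)]$. Up to corrections that vanish with the noise,

$$m(t)\ge\cos2\theta_i-\frac{\Omega_i}{2k_0^2}-\frac{\sqrt{g_sn}}{k_0}.\tag{7}$$

For $\Omega_i$ of order $\Omega_*$, this is $1-O(\sqrt\kappa)$.

The parameters of Ref. [5] are $k_0\simeq34$, $g_sn\simeq5.5$ and $\kappa=1/21$, so $\Omega_*\simeq0.65k_0^2$. A quench from $\Omega_i=0.8k_0^2$, for example, has $m\ge0.44$ forever. Thus the stripe ground state is out of reach for fast and slow quenches alike, and critical slowing down is not needed to explain this.

## IV. The scaling law under the dissipation scheme

Damping removes momentum conservation. From now on $0<\gamma\le1$ and $\kappa$ is small. We assume $\Omega_i\le M\sqrt\kappa$ and $|k-k_0|\le M\kappa$, where $M$ is any fixed constant with $M\sqrt\kappa>2\Omega_*$. No smallness of $g_0n/k_0^2$ is required.

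Constants $c,C$ and $O(\kappa)$ terms depend only on $k_0,g_0,n,M,q_c$. Constants $c_\gamma,C_\gamma$ may also depend on $\gamma$ and $\kappa$.

### A. Roton instability

Write a perturbation of $\chi$ as $w=\sum_q w_qe^{iqx}$. Use the spin basis parallel and perpendicular to $\chi$, in which

$$\sigma_z=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}.$$

The vector $\mathbf w_q=(w_q,w_{-q}^*)=(u_\parallel,u_\perp,v_\parallel,v_\perp)$ has the linear generator

$$\mathcal M_q=-(\gamma+i\Sigma)\mathcal L_q,\qquad \mathcal L_q=\begin{pmatrix}h_q+V&V\\V&h_{-q}+V\end{pmatrix},\tag{8}$$

where

$$\Sigma=\mathrm{diag}(1,1,-1,-1),\quad h_q=\mathrm{diag}(0,W)+\tfrac{q^2}{2}+q(k-k_0\sigma_z),\quad V=g_0\chi\chi^T+g_s\sigma_z\chi\chi^T\sigma_z.$$

The real symmetric matrix $\mathcal L_q$ is the energy Hessian, and

$$\mathcal M_q^\dagger\mathcal L_q+\mathcal L_q\mathcal M_q=-2\gamma\mathcal L_q^2.\tag{9}$$

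**Lemma 1.** There is a small interval $I$ centered at $-2k_0$ such that the following hold for small $\kappa$.

1. For $q\notin\pm I$, we have $\mathcal L_q\ge cq^2$.
2. For $q\in I$, the matrix $\mathcal M_q$ has a simple eigenvalue $\lambda(q,\Omega)$ whose real part exceeds the others by $c\gamma$. Its left and right eigenvectors are within $O(\sqrt\kappa)$ of the $u_\perp$ direction. Moreover, $\mathrm{Re}\,\lambda$ decreases with $\Omega$, and $\partial_q^2\mathrm{Re}\,\lambda=-\gamma[1+O(\kappa)]$.
3. The maximum $r(\Omega)$ of $\mathrm{Re}\,\lambda$ over $I$, attained at $Q(\Omega)$, satisfies

$$r=\gamma\Delta\Big(1-\frac{\Omega^2}{\Omega_s^2}\Big)[1+O(\kappa)],\qquad \Omega_s=\Omega_*[1+O(\kappa)],\qquad |Q(\Omega)-Q(\Omega_s)|\le \frac{C|r|}{\gamma}.\tag{10}$$

*Proof.* At the reference point $\Omega=g_s=0$, $k=k_0$, the eigenvalues of $\mathcal L_q$ are

$$q^2/2,\qquad q^2/2+2g_0n,\qquad (q\pm2k_0)^2/2.$$

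The actual matrix differs by $O(\sqrt\kappa)(1+|q|)$. Near $q=0$, its lowest eigenvalue is simple and even in $q$. It vanishes at $q=0$ by phase symmetry. This proves statement 1.

At the reference point $u_\perp$ decouples, with $\lambda=-(\gamma+i)(q+2k_0)^2/2$. For small $I$, this eigenvalue is isolated uniformly in $|\gamma|\le1$, so it continues analytically. On the complementary invariant subspace $\mathcal L_q\ge c$. By Eq. (9), the other eigenvalues have real parts at most $-c\gamma$.

Reversing the signs of the perpendicular components shows that $\lambda$ is even in $\Omega$. Complex conjugation shows that $\mathrm{Re}\,\lambda$ is odd in $\gamma$. Thus $\mathrm{Re}\,\lambda/\gamma$ is analytic in $(q,\Omega^2,g_s,k,\gamma)$, including at $\gamma=0$.

Now set $q=-2k_0$. By Eq. (4), the diagonal element of $\mathcal L_q$ for $u_\perp$ is $\Omega^2/2k_0^2-\Delta+O(\kappa^2)$. Its coupling to $u_\parallel$ is $\Omega+O(\kappa^{3/2})$, and its other couplings are $O(\kappa^{3/2})$. Eliminating the parallel block gives

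$$\lambda=-(\gamma+i)\Big[\frac{\Omega^2}{2k_0^2}-\Delta-\frac{\Omega^2(2k_0^2+g_0n)}{4k_0^2(k_0^2+g_0n)}\Big]+O(\kappa^2)=(\gamma+i)\Delta\Big(1-\frac{\Omega^2}{\Omega_*^2}\Big)+O(\kappa^2).$$

Hence $\partial_{\Omega^2}\mathrm{Re}\,\lambda/\gamma$ is negative and bounded away from zero on a small enough $I$. The implicit function theorem, applied first to $Q$ and then to the zero of $r$, gives statements 2 and 3. ∎

By Eq. (9) and Lyapunov's theorem, $r<0$ exactly when $\mathcal L_q>0$ on $I$. So $\Omega_s$ is the energetic spinodal and is independent of $\gamma$. At low density and to leading order in $\kappa$, it agrees with the first-order transition point $\Omega_c$ of Ref. [4]. A related small-$\Omega$ expansion of the stripe phase is given in Ref. [13].

### B. Scaling laws

Let $\Omega_i\ge\Omega_s>\Omega_f$, and let $t_s$ be the time at which $\Omega$ reaches $\Omega_s$. Define

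$$F(q,t)=\int_0^t\mathrm{Re}\,\lambda(q,\Omega(t'))\,dt',\qquad G(t)=\max_{q\in I}F(q,t),\qquad A=\int_0^{t_s}|r|\,dt.\tag{11}$$

The maximizer is denoted $\hat q(t)$. The quantity $A$ is the number of e-foldings lost before the spinodal. By Lemma 1, $G$ is convex in $t$, so $G(T)=\ell$ defines a unique time $T$. Put $Y=LT$.

**Theorem 2.** There are $\kappa_0,c_0>0$, independent of $\gamma$, with the following property. Fix $\kappa<\kappa_0$ and $0<\gamma\le1$. Consider a sequence of quenches with

$$\sup|\dot\Omega|\to0,\qquad L^2/T\to\infty,\qquad \ell\to\infty,\qquad \ln Y=o(\ell),\qquad \eta\le Y^{-20}.\tag{12}$$

With probability tending to one, the solution of the nonlinear equation (2) satisfies the following.

**(a)** If $\kappa A\le c_0\ell$, then $|G(\hat t)-\ell|\le2\ln Y$. In particular,

$$\hat t-t_s=(T-t_s)[1+o(1)],\qquad \int_{t_s}^{\hat t}r\,dt=(\ell+A)[1+O(\kappa)+o(1)].\tag{13}$$

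**(b)** If $\kappa A\le c_0\ell$, the defect density at time $T$ is

$$n_d=\frac{C_R\,[1+o(1)]}{\sqrt{2|\partial_q^2F(\hat q,T)|}}=\frac{C_R}{\sqrt{2\gamma T}}[1+O(\kappa)+o(1)],\tag{14}$$

where

$$C_R=\frac1\pi\int_0^\infty\Big[1-\mathrm{Re}\big(1+\tfrac32\omega^2-\tfrac i2\omega^3\big)^{-1/2}\Big]\frac{d\omega}{\omega^2}\simeq0.40.$$

**(c)** If $\kappa A>c_0\ell$, then $\int_{t_s}^{\hat t}r\,dt\ge(c_0\ell A/\kappa)^{1/2}$.

Parts (a) and (c) show that, up to $O(\kappa)$ corrections, the Kibble-Zurek condition in Eq. (1) holds **if and only if $A\ll\ell$**. The exponent 20 in Eq. (12) is not optimized.

Consider now the linear ramp followed by a hold,

$$\Omega(t)=\max(\Omega_i-\Omega_st/\tau_q,\ \Omega_f).$$

Set $\epsilon=\Omega_i/\Omega_s-1$ and $\Lambda=\gamma\Delta\tau_q/\ell$. Let $\Phi(s)=s^2-s^3/3$ for $s\le1-\Omega_f/\Omega_s$, continued along its tangent beyond that point. Equations (10), (13) and (14) give, up to relative errors $O(\kappa)+o(1)$,

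$$\hat t-t_s=\hat s\,\tau_q,\qquad \Phi(\hat s)=\Phi(-\epsilon)+\frac1\Lambda,\qquad n_d=\frac{C_R}{\sqrt{2\gamma\tau_q(\epsilon+\hat s)}},\tag{15}$$

with $\hat s>0$. The quench time therefore enters $\hat s$ only through $\gamma\tau_q$, as observed in Ref. [5]. The criterion $A\ll\ell$ becomes

$$\boxed{\;\gamma\tau_q\ll\frac{\ln(\eta/\delta)}{(g-g_{12})\,n\,(\epsilon^2+\epsilon^3/3)}\;}\tag{16}$$

At fixed $\Omega_f$, Eq. (15) has three regimes. In the table, $s_\infty>0$ solves $\Phi(s_\infty)=\Phi(-\epsilon)$, and $\Delta_f=\Delta(1-\Omega_f^2/\Omega_s^2)$.

| Regime | Condition | $\hat t-t_s$ | $n_d/C_R$ |
|---|---|---|---|
| Sudden | $\Lambda\ll1$ | $\ell/(\gamma\Delta_f)$ | $(\Delta_f/2\ell)^{1/2}$ |
| Kibble-Zurek | $1\ll\Lambda\ll\epsilon^{-2}$ | $(\ell\tau_q/\gamma\Delta)^{1/2}$ | $(4\gamma\ell\tau_q/\Delta)^{-1/4}$ |
| Memory | $1\ll A/\ell\le c_0/\kappa$ | $s_\infty\tau_q$ | $[2\gamma\tau_q(\epsilon+s_\infty)]^{-1/2}$ |

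A Kibble-Zurek window exists only if the ramp starts close to the spinodal. For $\epsilon\ll1$ and $\Lambda\gg1$, the crossover depends on the single variable $u=\Lambda\epsilon^2$:

$$\hat t-t_s=\sqrt{\frac{\ell\tau_q}{\gamma\Delta}}\,\sqrt{1+u},\qquad n_d=C_R\Big(\frac{\Delta}{4\gamma\ell\tau_q}\Big)^{1/4}\big(\sqrt u+\sqrt{1+u}\big)^{-1/2}.\tag{17}$$

Write locally $\hat t-t_s\propto\tau_q^{b_t}$ and $n_d\propto\tau_q^{-b_n}$ at fixed $\ell$. Then

$$b_t=\frac{1+2u}{2+2u},\qquad b_n=\frac{1+\sqrt{2b_t-1}}{4}.\tag{18}$$

These run from $(1/2,1/4)$ to $(1,1/2)$.

For still slower ramps at fixed $\epsilon>0$, part (c) gives $\hat t-t_s\ge\mathrm{const}\cdot\ell^{1/4}\tau_q^{3/4}$. Kibble-Zurek scaling therefore does not return within the limit (12).

### C. Derivation of the freeze-out time

**Step 1: the moving background.** The kernel of $\mathcal L_0\ge0$ is spanned by the phase mode $\mathbf e_0$. The zero eigenvalue of $\mathcal M_0$ is simple. Indeed, a Jordan vector would require $\mathbf e_0^\dagger(\gamma+i\Sigma)^{-1}\mathbf e_0=0$, but this number has positive real part. By Eq. (9), the other three eigenvalues have negative real parts.

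Modulo its phase, the plane wave is thus an exponentially stable solution of the homogeneous equation at each fixed $\Omega$. For a slow ramp, a quadratic Lyapunov function shows that the noise-free solution is $e^{ikx+i\vartheta}(\chi+d)$, with

$$|d(t)|+|\dot\vartheta(t)|\le C_\gamma\int_0^te^{-c_\gamma(t-t')}|\dot\Omega(t')|\,dt'.$$

Write $\Psi=e^{ikx+i\vartheta}(\chi+d+w)$. The exact equation for $w$ is

$$\dot{\mathbf w}_q=[\mathcal M_q(\Omega(t))+\mathcal E(t)]\mathbf w_q+\mathcal N_q(w).\tag{19}$$

The nonlinearity $\mathcal N$ consists of local quadratic and cubic terms with bounded coefficients. The matrix $\mathcal E$, which includes the rotation of the spin basis, is independent of $q$. It obeys $\sup\|\mathcal E\|\to0$ and $\int\|\mathcal E\|dt\le C_\gamma$.

**Step 2: linear propagation.** Let $U_q$ be the propagator of the linear part of Eq. (19), and let $w^{\rm lin}$ be the linear solution. We claim

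$$\|U_q(t,t')\|\le C_\gamma e^{\int_{t'}^t\alpha_q},\qquad \alpha_q=\begin{cases}\mathrm{Re}\,\lambda(-|q|,\Omega),&q\in\pm I,\\-c\gamma q^2,&\text{otherwise.}\end{cases}\tag{20}$$

For $q\notin\pm I$ with $|q|\ge c_\gamma$, differentiate $\mathbf w_q^\dagger\mathcal L_q\mathbf w_q$ and use Eq. (9) and Lemma 1. The terms containing $\mathcal E$ and $\dot\Omega$ contribute a relative rate $C_\gamma(\|\mathcal E\|+|\dot\Omega|)$, whose integral is bounded.

For $q\in I$ or $|q|\le c_\gamma$, one simple eigenvalue dominates the others by a fixed gap. Near $q=0$, its real part is at most $-c\gamma q^2$ by Eq. (9). Block-diagonalize smoothly, with coordinates $(y_0,y_1)\in\mathbb C\oplus\mathbb C^3$, and factor out the exponential of the integrated dominant eigenvalue. The transformed error $\tilde{\mathcal E}$ obeys the same bounds as $\mathcal E$. The $y_1$ block is uniformly stable, and its Lyapunov form added to $|y_0|^2$ proves Eq. (20). The case $q\in-I$ follows by conjugation.

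The same equations give, relative to the initial norm,

$$y_1(t)=O\big(e^{-c_\gamma t}+\sup\|\tilde{\mathcal E}\|\big),\qquad y_0(t)=e^{\int_0^t\tilde{\mathcal E}_{00}}y_0(0)+O\big(\sup\|\tilde{\mathcal E}\|\big).$$

Hence for $q\in I$ and $t\ge T$, the $\psi_2$ components $w^{\rm lin}_{2,q}$ are independent circular Gaussians with

$$\mathbb E|w^{\rm lin}_{2,q}|^2=\frac{\delta^2}{L}e^{2F(q,t)}[B(q,t)+o(1)].\tag{21}$$

The factor $B$ collects $|e^{\int\tilde{\mathcal E}_{00}}|^2$ and the eigenvector weights. It satisfies $c_\gamma\le B\le C_\gamma$ and $|\partial_qB|\le C_\gamma$.

**Step 3: phonons do not reseed the roton.** We use a time-dependent exponential weight, an idea adapted from the Gevrey norms of Foias and Temam [14]. For $\beta\ge0$, let

$$\|w\|_\beta=\sum_q(1+|q|)^3e^{\beta\varphi(q)}|w_q|,\qquad \varphi(q)=\min(|q|/k_0,1).$$

Since $\varphi$ is even and subadditive, $\|\mathcal N(w)\|_\beta\le C\|w\|_\beta^2$ whenever $\|w\|_\beta\le1$. By Markov's inequality, $\|w(0)\|_0\le\delta L$ with probability tending to one. We work on this event.

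Let $f=\min\{1,(c_0\ell/\kappa A)^{1/2}\}$. Define $r_f=fr$ before $t_s$ and $r_f=r$ afterwards. Choose $\beta(t)=-\int_0^tr_f$, and let $t_1\le T$ be the last time at which $\beta\ge0$.

In the weighted norm, mode $q$ grows at the rate $\alpha_q-r_f\varphi(q)$. For $|q|\ge k_0$ this is nonpositive, because $\alpha_q\le r\le r_f$. For $|q|<k_0$ it is nonpositive after $t_s$. Before $t_s$ it is at most

$$-c\gamma q^2+f|r|\,\frac{|q|}{k_0}\le \frac{Cf^2r^2}{\gamma}\le C\kappa f^2|r|,\tag{22}$$

where we used $|r|\le C\gamma\kappa$. The time integral is at most $C\kappa f^2A\le Cc_0\ell$. Choose $c_0$ so that this is below $\ell/20$.

The weighted propagator is then bounded by $K=C_\gamma e^{\ell/20}$, and Duhamel's formula gives

$$\|w(t)\|_{\beta(t)}\le K\delta L+CK\int_0^t\|w(t')\|_{\beta(t')}^2\,dt'.$$

Since $\delta\le e^{-\ell}$ and $Y=e^{o(\ell)}$, we have $CKT(2K\delta L)^2\le\delta e^{-\ell/2}$. A continuity argument yields, for $t\le t_1$,

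$$\|w\|_\beta\le2K\delta L,\qquad \|w-w^{\rm lin}\|_\beta\le\delta e^{-\ell/2}.\tag{23}$$

Thus $\sigma_k\le C\|w\|_0<\eta$ up to $t_1$. Because $\int_{t_s}^{t_1}r\,dt=fA$, this proves part (c).

**Step 4: growth to threshold.** Assume $\kappa A\le c_0\ell$, so that $f=1$. Let $R(t)=\int_0^tr$, and define $T_\pm$ by $G(T_\pm)=\ell\pm2\ln Y$. Convexity gives $T_+\le2T$.

Evaluating $F$ at $Q(\Omega_s)$ and using Eq. (10), we find for $t\le T_+$

$$0\le R-G\le\frac C\gamma\int_0^tr^2\le C\kappa(A+\ell)\le\frac{\ell}{10}.\tag{24}$$

Here we used $\int_0^t|r|\le2A+\max(R,0)$, and took $\kappa_0$ and $c_0$ small enough.

The condition $\partial_qF=0$ makes $\hat q(t)$ a time average of $Q$, with weights $1+O(\kappa)$. For $t\ge t_1$ we have $R\ge0$, and hence $\int_0^t|r|\le2tr(t)$. Equation (10) then gives $|\hat q-Q|\le Cr/\gamma$. Therefore

$$\dot G=\mathrm{Re}\,\lambda(\hat q,\Omega)\ge r-Cr^2/\gamma\ge r/2\qquad(t\ge t_1).\tag{25}$$

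Put $a(t)=\delta e^{\max(G(t),0)}$. Equation (20) gives $\|w^{\rm lin}\|_0\le C_\gamma La$. For $t_1\le t'\le t\le T_+$,

$$e^{R(t)-R(t')}a(t')^2\le a(t)^2+e^{-\ell/2}a(t).$$

This follows from Eq. (25) if $G(t')\ge0$, and from Eq. (24) with $R(t')\ge0$ otherwise.

We now use the standard instability bootstrap [15]. After $t_1$, every $\alpha_q$ is at most $r$. As long as $D=\|w-w^{\rm lin}\|_0\le a$, Duhamel's formula started at $t_1$ gives

$$D\le C_\gamma\delta e^{R-\ell/2}+C_\gamma L^2T\big(a^2+e^{-\ell/2}a\big).$$

Since $a\le\eta Y^2\le Y^{-18}$, the bootstrap closes. Together with Eq. (23), it yields

$$\|w-w^{\rm lin}\|_0\le Y^{-15}a(t),\qquad 0\le t\le T_+.\tag{26}$$

For $t\le T_-$, it follows that $\sigma_k\le C_\gamma L\eta Y^{-2}<\eta$.

At $T_+$, take the allowed wave number $q$ nearest to $\hat q$. Then $F(q,T_+)\ge G(T_+)-CT/L^2$. By Eqs. (21) and (26), $|w_{2,q}|\ge a/2L$ with probability tending to one. This mode is separated from the condensate by about $2k_0$, so $\sigma_k\ge c\eta Y^2/L>\eta$.

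Hence $T_-<\hat t<T_+$. Convexity and $G(t_s)\le0$ give $\dot G(T_-)\ge(\ell-2\ln Y)/(T-t_s)$, which proves the first relation in Eq. (13). The second follows from Eq. (24). This proves part (a). ∎

### D. Derivation of the density of defects

**The Gaussian envelope.** At time $T$, set $\xi^2=2|\partial_q^2F(\hat q,T)|=2\gamma T[1+O(\kappa)]$. Define

$$Z(y)\propto\sum_{q\in I}w^{\rm lin}_{2,q}\,e^{i(q-\hat q)\xi y},\qquad \mathbb E|Z|^2=1.$$

This is a stationary circular Gaussian field on a ring of length $L/\xi\to\infty$.

We have $\partial_q^2F\le-c\gamma T$ and $|\partial_q^3F|\le CT$ on $I$. By Eq. (21), the spectrum of $Z$ therefore tends to a standard normal distribution, with a uniform Gaussian bound on its tails. Poisson summation shows that the covariance tends to $e^{-y^2/2}$, uniformly for $|y|\le L/2\xi$. The same holds for its derivatives.

**Mean number of minima.** Let $J=d|Z|^2/dy$. The Kac-Rice formula [16,17] states that the mean number of zeros of $J$ per unit length is $\mathbb E[\delta_{\rm D}(J)|J'|]$, where $\delta_{\rm D}$ is the Dirac function. Half of the zeros are minima. This expression is continuous in the covariance of $(Z,Z',Z'')$, which has a nondegenerate limit.

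In that limit, rotate the phase so that $Z=\rho>0$, with probability density $2\rho e^{-\rho^2}$. Then $Z'=X_1+iX_2$ and $\mathrm{Re}\,Z''=-\rho+X_3$. The $X_j$ are independent centered normal variables with variances $\frac12,\frac12,1$. The density of minima is

$$\frac1{\sqrt\pi}\int_0^\infty e^{-\rho^2}\,\mathbb E\big|X_2^2+\rho X_3-\rho^2\big|\,d\rho.$$

Insert $|s|=\frac2\pi\int_0^\infty(1-\cos\omega s)\,\omega^{-2}d\omega$. The Gaussian integrals give the factor

$$\big[(1-i\omega)(1+i\omega+\omega^2/2)\big]^{-1/2}=\big(1+\tfrac32\omega^2-\tfrac i2\omega^3\big)^{-1/2},$$

so the density equals $C_R$. This is Rice's envelope constant for a Gaussian spectrum [16].

**Concentration.** The count in a unit window converges both in distribution and in mean, so it is uniformly integrable. Counts in windows whose separation diverges become independent, because the covariances vanish. After truncating the counts, their average over the ring therefore has vanishing variance. Removing the truncation shows that the number of minima divided by $L/\xi$ tends to $C_R$ in probability.

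**The nonlinear solution has the same count.** With probability tending to one, $Z$ and its first three derivatives are bounded by $Y$. This follows from Markov's inequality applied to the Fourier sum.

At a fixed point, conditioning on $Z$ gives

$$\Pr(|J|+|J'|\le s)\le C\,\mathbb E\min(1,s/|Z|)^2\le Cs^{3/2}.$$

If $|J|+|J'|\le Y^{-10}$ somewhere, then $|J|+|J'|\le CY^{-8}$ on an interval of length $Y^{-10}$. Markov's inequality for the length of this set bounds the probability by $CLY^{-12}Y^{10}\to0$. Thus $|J|+|J'|>Y^{-10}$ everywhere, with probability tending to one.

Remove the carrier wave from $\psi_-$ and rescale it in the same way as $Z$. The linear modes outside $I$ contribute at most $C_\gamma\delta L$ before rescaling. By Eqs. (21) and (26), the result differs from $Z$ by at most $C_\gamma Y^{-14}$, together with two derivatives.

The corresponding change of $J$ and $J'$ is at most $C_\gamma Y^{-13}$. No degenerate zero can occur along the linear interpolation between the two versions of $J$, so they have the same number of zeros. This proves part (b). ∎

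## V. Discussion and conclusion

Without damping, the PW–ST quench is obstructed by conservation laws. With damping, the roton grows below the spinodal, but it starts from a seed that has already been damped. This gives the freeze-out law (13), the defect law (14) and the criterion (16). The threshold in $\gamma\tau_q$ depends on the spin interaction, the starting point of the ramp and the noise level. The steeper fall of the defect density at long quench times occurs even before any nonlinear merging of defects.

The damped exponent pairs fitted in Ref. [5] are $(0.89,0.48)$ and $(0.87,0.45)$. Both are closer to the memory values $(1,1/2)$ than to the Kibble-Zurek values. For either freeze-out exponent, Eq. (18) gives $b_n\simeq0.47$. This comparison is only indicative. Those simulations use noise that is not weak and a different defect filter, and their ramp is referred to $\Omega_c$. They also give similar exponents at $\gamma=0$, which Theorem 2 does not cover.

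Theorem 1 holds without a small parameter. Theorem 2 is asymptotic, and we have not computed $\kappa_0$ or $c_0$, so we do not certify it for $\kappa=1/21$. It describes the onset of order at a small threshold. It does not describe saturation or coarsening, and for $\kappa A>c_0\ell$ it gives only a lower bound on the delay. A bath that continually injects noise should limit the loss of the seed, so Eq. (16) applies to the phenomenological damping of Eq. (2).

Within this model, the results give a direct test. At fixed ramp speed, starting farther above the spinodal lengthens the delay according to Eq. (15), whereas the KZM predicts no dependence on the starting point.
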